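\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\title{Subconvexity and high moments in the Prime Geodesic Theorem for the Picard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be a subconvexity exponent for quadratic $L$-functions over $\Q(i)$. Balkanova and Frolenkov proved the Prime Geodesic Theorem for $\PSL(2,\Z[i])$ with the exponent $3/2+\theta/2$. We lower it to $23/16+3\theta/8$ for $\theta\le1/6$, and to $\min(41/28+3\theta/14,161/106)$ for $\theta\ge 1/6$. We also show, without any hypothesis, that the exponent $3/2$ holds for the twentieth moment of the error term.
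\end{abstract}

\section{Introduction}

A Prime Geodesic Theorem counts closed geodesics by their length, much as the Prime Number Theorem counts primes by their size. We consider the Picard group $\Gamma=\PSL(2,\Z[i])$, acting on the hyperbolic space $\HH^3$. Its Chebyshev function $\Psi_\Gamma(X)$, defined in Section \ref{sec:descr}, is asymptotic to $X^2/2$, and the problem is to estimate
\[
E_\Gamma(X)=\Psi_\Gamma(X)-X^2/2.
\]

Sarnak \cite{Sarnak} proved that $E_\Gamma(X)\ll X^{5/3+\epsilon}$. Koyama \cite{Koyama} reached the exponent $11/7$ under the mean Lindel\"of hypothesis for symmetric square $L$-functions, and the exponent $13/8$ was obtained unconditionally in \cite{BCCFL}.

Later results are stated in terms of a number $\theta\ge0$ such that
\begin{equation}\label{subconv}
L(1/2+it,\chi_D)\ll(1+|t|)^A|D|^{\theta+\epsilon}
\end{equation}
for some $A$. Here $\chi_D$ is the character of a quadratic extension of $\Q(i)$ of discriminant $D$. The Lindel\"of hypothesis gives $\theta=0$, and Nelson's Weyl bound \cite{Nelson} gives $\theta=1/3$. (Authors who use the norm $|D|^2$ in \eqref{subconv} work with $\theta/2$.)

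Let $1+r_j^2$ be the cuspidal eigenvalues of the Laplacian on $\Gamma\backslash\HH^3$ and let
\[
S(T,X)=\sum_{0<r_j\le T}X^{ir_j}.
\]
Balkanova and Frolenkov \cite{BF} showed that
\begin{equation}\label{BFbound}
S(T,X)\ll TX^{1/2+\theta/2+\epsilon}\quad(1\le T\le X^{1/2}),\qquad E_\Gamma(X)\ll X^{3/2+\theta/2+\epsilon}.
\end{equation}
Balog, Bir\'o, Cherubini and Laaksonen \cite{BBCL} deduced from the mean Lindel\"of hypothesis that
\begin{equation}\label{BBCLbound}
E_\Gamma(X)\ll X^{3/2+(12\theta-1)/46+\epsilon}.
\end{equation}
This hypothesis was recently proved by Li and Qi \cite{LQ}. The exponent in \eqref{BBCLbound} is $36/23$ for $\theta=1/3$ and $34/23$ for $\theta=0$.

Our purpose is to sharpen \eqref{BFbound} and \eqref{BBCLbound} for every value of $\theta$. Put
\begin{equation}\label{delta}
\delta(\theta)=\begin{cases}
23/16+3\theta/8,&0\le\theta\le1/6,\\
41/28+3\theta/14,&1/6\le\theta\le27/106,\\
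161/106,&\theta\ge27/106.
\end{cases}
\end{equation}

\begin{thm}\label{thm:S}
For $1\le T\le X^{1/2}$ we have $S(T,X)\ll TX^{\delta(\theta)-1+\epsilon}+T^2$.
\end{thm}

\begin{thm}\label{thm:PGT}
For $X\ge2$ we have $E_\Gamma(X)\ll X^{\delta(\theta)+\epsilon}$.
\end{thm}

Thus the Lindel\"of hypothesis gives the exponent $23/16$. The exponent $3/2$ requires $\theta=0$ in \eqref{BFbound} and $\theta\le1/12$ in \eqref{BBCLbound}, whereas now $\theta\le1/6$ suffices. The first two cases of \eqref{delta} concern values of $\theta$ that are not yet known to be admissible. The third case does not use \eqref{subconv}.

We have not succeeded in proving the pointwise bound $E_\Gamma(X)\ll X^{3/2+\epsilon}$ unconditionally. This bound is known to hold in square mean (see \cite{CCL,Kan20}). We prove it for all moments up to the twentieth.

\begin{thm}\label{thm:moment}
Unconditionally, for $Y\ge2$ we have
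\[
\left(\frac1Y\int_Y^{2Y}|E_\Gamma(X)|^{20}\,dX\right)^{1/20}\ll Y^{3/2+\epsilon}.
\]
\end{thm}

All three theorems rest on the following estimate for Gaussian Kloosterman sums with a radial phase. Let $e(x)=\exp(2\pi ix)$ and
\begin{equation}\label{Mdef}
M(Q,T)=\min\left((QT)^{1/2},\ Q^{3/8}X^{1/4}+(QX)^{2/7}T^{1/14}+Q^{1/2}T^{3/2}X^{-1/2}\right).
\end{equation}
We call a family of smooth functions \emph{inert} if they are supported in a fixed compact subset of $(0,\infty)$ and their derivatives of each order $j\ge0$ are uniformly bounded.

\begin{thm}\label{thm:Kl}
Let $1\le T,Q\le X$. For $q\in\Z[i]$ put $\kappa_q=|q|TX^{-1/2}$, and let the functions $U_q$ be inert. Then
\begin{equation}\label{Klbound}
\frac{X}{T^{3/2}Q^2}\sum_{|q|^2\asymp Q}\Biggl|\sum_{k\in\Z[i]}S(k,k;q)\,U_q\Bigl(\frac{|k|}{\kappa_q}\Bigr)e\Bigl(\pm\frac{T|k|}{\kappa_q}\Bigr)\Biggr|\ll X^\epsilon M(Q,T).
\end{equation}
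\end{thm}

We avoid the truncated explicit formula used in \cite{BF}, whose error term is at least $X^{3/2}$. Instead we split $E_\Gamma(X)$ into pieces of a given frequency $T$ and approximate each piece by the sum in \eqref{Klbound}, with $Q$ chosen in terms of $T$. For small $T$ the error of this approximation is estimated spectrally, by the method of Iwaniec \cite{Iw}, Luo and Sarnak \cite{LS} and Koyama \cite{Koyama}. For large $T$ it is estimated through quadratic $L$-functions, by the method of Bykovskii \cite{Byk}, Soundararajan and Young \cite{SY} and \cite{BBCL}. The use of a sixth moment in this step is due to Kaneko \cite{KanMod}, who treated the modular group.

The preprint \cite{KanB} is also closely related. An earlier version of it announced the exponent $255/172$, and the exponents $23/16$ and $245/172$ under the Lindel\"of hypothesis. That version has been replaced, and its bounds are not counted as established in \cite{LQ}. We do not use it, and we do not reach $255/172$ unconditionally or $245/172$ conditionally. The rewritten version also refers to \cite{LQ} and to the quadratic large sieve, so it may overlap with Theorem \ref{thm:PGT}. In particular, we claim no priority for the third case of \eqref{delta}. We include its proof because Theorem \ref{thm:moment} needs it.

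\section{Description of the problem}\label{sec:descr}

We use the terminology of \cite{EGM}. A hyperbolic or loxodromic element $P\in\Gamma$ has eigenvalues $a(P)^{\pm1}$ with $|a(P)|>1$, and its norm is $N(P)=|a(P)|^2$. Let $P_0$ be a primitive element associated to $P$ and put $\Lambda(P)=\log N(P_0)$. Then
\[
\Psi_\Gamma(X)=\sum_{N(P)\le X}\Lambda(P),
\]
where the sum runs over conjugacy classes. For a function $g$ supported in $[-2,2]$ and $X\ge e^3$ let
\[
\E(g)=\E(g;X)=\sum_{\{P\}}\frac{\Lambda(P)}{N(P)}\,g\Bigl(\log\frac{N(P)}X\Bigr).
\]

Fix a smooth function $\eta$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. We say that $g$ is \emph{admissible of frequency $T$} if
\begin{equation}\label{adm}
g(u)=\eta(u)\gamma(Tu),\qquad X^{1/5}\ll T\ll X^{3/4},
\end{equation}
where $\gamma$ lies in a fixed bounded subset of the Schwartz space and $\widehat\gamma(r)=\int\gamma(v)e^{-irv}dv$ is supported in $1/2\le|r|\le2$. Lemma \ref{lem:decomp} reduces our problem to estimating $\E(g)$ for such $g$.

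Every $z\in\C\setminus[-2,2]$ can be written uniquely as $z=a+a^{-1}$ with $|a|>1$. We put $\ell(z)=2\log|a|$, so that $\log N(P)=\ell(\operatorname{tr}P)$. The function $\ell$ is harmonic, and for large $|z|$
\begin{equation}\label{ell}
\ell(z)=\log|z|^2+O(|z|^{-2}).
\end{equation}
To a smooth $g$ we attach three functions:
\begin{equation}\label{weights}
\begin{gathered}
h(r)=2\int_\R g(u)\cos\bigl(r(u+\log X)\bigr)du,\\
W(z)=g(\ell(z)-\log X),\qquad w(z)=g(\log(|z|^2/X)).
\end{gathered}
\end{equation}
The last two are extended by zero to $\C$. For admissible $g$, real $r$ and every $A$ we have
\begin{equation}\label{hbound}
h(r)\ll T^{-1}(1+|r|/T)^{-A}.
\end{equation}

\section{Notation and preliminary results}

Let $\kk=\Q(i)$ and let $\zeta_\kk$ be its Dedekind zeta function. The letters $k,n,q$ denote Gaussian integers, with $q\ne0$. Gothic letters denote non-zero ideals. The numbers $c_0,c_1,\dots$ are non-zero absolute constants. We put $e[z]=e(\Re z)$ and
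\[
S(m,n;q)=\sum_{\substack{a,b\bmod q\\ ab\equiv1}}e\Bigl[\frac{ma+nb}q\Bigr],\qquad \widehat F(\xi)=\int_\C F(z)e[-\xi z]\,dz,
\]
where $dz$ is Lebesgue measure. Weil's bound $S(m,n;q)\ll|q|^{1+\epsilon}|(m,n,q)|$ (see \cite[(3.5)]{Mot}) implies that for every $K>0$
\begin{equation}\label{Weil}
\sum_{0<|k|^2\le K}|S(k,k;q)|\ll K|q|^{1+\epsilon}.
\end{equation}
We fix a smooth function $V$ supported in $[1,2]$ whose Mellin transform satisfies $\widetilde V(1)=1$.

\subsection{Spectral theory}

The group $\Gamma$ has no exceptional eigenvalues \cite[Proposition 2]{Szmidt}, so we may take all $r_j>0$. We use the local form of Weyl's law (see \cite[Section 2]{BCCFL}):
\begin{equation}\label{Weyl}
\#\{j:\ R\le r_j\le R+1\}\ll1+R^2.
\end{equation}

\begin{lem}\label{lem:Selberg}
For smooth $g$ supported in $[-2,2]$ we have
\[
\E(g)=X\int_\R g(u)e^udu+\sum_jh(r_j)+O\Bigl(\|g\|_\infty+\int_\R|h(r)|\log(2+|r|)dr\Bigr).
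\]
\end{lem}
\begin{proof}
We apply the Selberg trace formula (see \cite[Chapter 6, Theorem 5.1]{EGM} and \cite{Szmidt}) to $h$ and its Fourier transform $g_*(x)=g(x-\log X)+g(-x-\log X)$. The constant eigenfunction contributes $h(i)$, which gives the main term. Since $g_*$ vanishes near $0$, so do the identity term and the multiples of $g_*(0)$.

The other terms that do not come from hyperbolic or loxodromic classes are a multiple of $h(0)$, integrals of $g_*$ against bounded functions, and integrals of $h$ against logarithmic derivatives of the Gamma function and of the scattering determinant. These derivatives are $O(\log(2+|r|))$.

A hyperbolic or loxodromic class has the weight $\Lambda(P)/(m(P)|a(P)-a(P)^{-1}|^2)$, where $m(P)$ is the order of the torsion of its centralizer. The classes with $m(P)>1$ lie on finitely many closed geodesics and contribute $O(\|g\|_\infty)$. Finally, replacing $|a(P)-a(P)^{-1}|^2=N(P)+O(1)$ by $N(P)$ costs $O(\|g\|_\infty)$, because $\Psi_\Gamma(x)\ll x^2$.
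\end{proof}

Let $u_j$ be an orthonormal basis of Hecke--Maass cusp forms with Fourier coefficients $\rho_j(k)$, normalised as in \cite{BF}, and put $\nu_j(k)=r_j|\rho_j(k)|^2/\sinh(\pi r_j)$. For $h$ as in \eqref{weights} and $k\ne0$, the Kuznetsov formula (see \cite{Mot} and \cite[Theorem 10.1]{BM}) reads
\begin{multline}\label{Kuz}
\sum_j\nu_j(k)h(r_j)+c_1\int_\R\frac{\bigl|\sum_{d\mid k}|d|^{2ir}\bigr|^2}{|\zeta_\kk(1+ir)|^2}h(r)dr\\
=c_2\int_\R r^2h(r)dr+c_3\sum_q\frac{S(k,k;q)}{|q|^2}\int_\R\mathbf K_{ir}\Bigl(\frac{2\pi k}q\Bigr)r^2h(r)dr.
\end{multline}
By \cite[Theorem 12.1]{BM}, the kernel is
\begin{equation}\label{kernel}
\mathbf K_{ir}(u)=\frac2\pi\int_0^\infty y^{2ir}J_0\bigl(|uy+\bar uy^{-1}|\bigr)\frac{dy}y.
\end{equation}

The Rankin--Selberg series
\[
\sum_{k\ne0}\frac{\nu_j(k)}{|k|^{2s}}=4\nu_j(1)\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}L(s,\operatorname{sym}^2u_j)
\]
has a simple pole at $s=1$ with a residue $c_0$ that is independent of $j$, and $\nu_j(1)\ll r_j^\epsilon$ (see \cite{Koyama}). Li and Qi \cite[Theorem 1]{LQ} proved that
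\[
\sum_{r_j\le R}|L(s,\operatorname{sym}^2u_j)|^2\ll|s|^{12}R^{3+\epsilon}\qquad(\Re s=1/2).
\]
Mellin inversion and a shift of the contour to $\Re s=1/2$ therefore give, for $K\ge1$,
\begin{equation}\label{Bj}
\frac1K\sum_kV\Bigl(\frac{|k|^2}K\Bigr)\nu_j(k)=c_0+B_j(K),\qquad\sum_{r_j\le R}|B_j(K)|^2\ll\frac{R^{3+\epsilon}}K.
\end{equation}

\subsection{Quadratic $L$-functions}

Let $n\notin[-2,2]$, so that $n^2-4$ is not a square. Let $\varrho_q(n)$ be the number of solutions of $a^2-na+1\equiv0\pmod q$. Then
\begin{equation}\label{rhoKl}
\sum_{n\bmod q}\varrho_q(n)e[kn/q]=S(k,k;q).
\end{equation}
Define
\[
\LL(s;n)=\frac{\zeta_\kk(2s)}{\zeta_\kk(s)}\sum_q\frac{\varrho_q(n)}{|q|^{2s}}.
\]
Write $(n^2-4)=(Dl^2)$, where $D$ is the discriminant of $\kk(\sqrt{n^2-4})/\kk$, and let $\chi_D$ be the character of this extension. By \cite[Proposition 6]{Szmidt} (see also \cite[Section 3]{BF}),
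\begin{equation}\label{factor}
\LL(s;n)=4L(s,\chi_D)\sum_{\fa\fb\mid(l)}\mu(\fa)\chi_D(\fa)N(\fa)^{-s}N(\fb)^{1-2s}.
\end{equation}
In particular $\LL(1;n)\ll|n|^\epsilon$.

The Kuznetsov--Bykovskii formula of \cite{CWZ}, as stated in \cite[Theorem 3.1]{BBCL}, gives
\begin{equation}\label{KB}
\Psi_\Gamma(x)=c_4\sum_{0<\ell(n)\le\log x}|n^2-4|\,\LL(1;n)+O(x).
\end{equation}
The error term is in fact much smaller. By \eqref{ell} and the divisor bound, \eqref{KB} implies that $\Psi_\Gamma(x+y)-\Psi_\Gamma(x)\ll x^{1+\epsilon}y$ for $1\le y\ll x$. Hence
\begin{equation}\label{trivial}
\E(g)\ll X^{1+\epsilon}/T\qquad\text{if}\quad g(u)\ll(1+T|u|)^{-2},\quad1\le T\le X.
\end{equation}

The quadratic large sieve of Heath-Brown holds over $\Z[i]$ (see \cite{Ono,GL}). It states that
\begin{equation}\label{LSieve}
\sideset{}{^\flat}\sum_{|d|^2\le F}\Bigl|\sideset{}{^\flat}\sum_{|m|^2\le N}a_m\Bigl(\frac dm\Bigr)\Bigr|^2\ll(FN)^\epsilon(F+N)\sum|a_m|^2,
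\end{equation}
where both variables are odd and square-free. We need the following consequence. If $\chi$ runs over the characters of the quadratic extensions of $\kk$ whose discriminant has norm at most $F$, then
\begin{equation}\label{LSieve2}
\sum_\chi\Bigl|\sum_{N(\fm)\le N}a_\fm\chi(\fm)\Bigr|^2\ll(FN)^\epsilon(F+N)N\max|a_\fm|^2.
\end{equation}
Indeed, on odd ideals each $\chi$ equals $(d/\cdot)$ or $((1+i)d/\cdot)$ with $d$ odd and square-free. Write $\fm=(1+i)^v\fb^2(m)$ with $m$ odd and square-free and $\fb$ odd. Apply \eqref{LSieve} for fixed $v$ and $\fb$, and sum by Minkowski's inequality.

\section{Estimates for a single frequency}

Throughout this section $g$ is admissible of frequency $T$.

\subsection{The weight functions}

\begin{lem}\label{lem:w}
Let $y=X^{1/2}|\xi|/T$. There are inert functions $U_\pm$ such that for every $A$
\begin{equation}\label{what}
\widehat w(\xi)=XT^{-3/2}\sum_\pm U_\pm(y)e(\pm Ty)+O\bigl(X^{-A}(1+y)^{-A}\bigr).
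\end{equation}
Furthermore,
\begin{equation}\label{Ww}
\widehat W(\xi)-\widehat w(\xi)\ll(1+y)^{-A},\qquad\sum_n|W(n)-w(n)|\ll X^\epsilon.
\end{equation}
\end{lem}
\begin{proof}
In polar coordinates,
\[
\widehat w(\xi)=\pi X\int_\R\eta(u)\gamma(Tu)e^uJ_0(2\pi Tye^{u/2})du.
\]
For $y\le1/40$ we insert the Fourier integral of $\gamma$ and the formula $J_0(x)=\pi^{-1}\int_0^\pi e^{ix\cos\phi}d\phi$. The phase is $T(ru+2\pi ye^{u/2}\cos\phi)$ with $1/2\le|r|\le2$. Its derivative in $u$ is $\gg T$ in absolute value, so repeated integration by parts gives the error term in \eqref{what}.

For $y\gg1$ we write $J_0(x)=x^{-1/2}\sum_\pm e^{\pm ix}Z_\pm(x)$, where $x^jZ_\pm^{(j)}(x)\ll1$. If $y\ge4$, the derivative of the phase is $\gg Ty$ in absolute value, and we conclude as before. If $y\asymp1$, the substitution $u=v/T$ gives the main term of \eqref{what}, with
\[
U_\pm(y)=\Bigl(\frac\pi{2y}\Bigr)^{1/2}\int_\R\eta\Bigl(\frac vT\Bigr)\gamma(v)e^{3v/(4T)}Z_\pm\bigl(2\pi Tye^{v/(2T)}\bigr)e\bigl(\pm Ty(e^{v/(2T)}-1)\bigr)dv.
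\]
Since $T(e^{v/(2T)}-1)\ll|v|$, all derivatives in $y$ are bounded. Multiplying by a smooth cut-off equal to $1$ on $[1/40,4]$, we obtain \eqref{what}.

The error term in \eqref{ell} is harmonic, so it may be differentiated. By the mean value theorem, the derivatives of order $j\ge0$ of $W-w$ are
\[
\ll\frac TX\Bigl(\frac T{X^{1/2}}\Bigr)^j\bigl(1+T|\log(|z|^2/X)|\bigr)^{-2},
\]
and they vanish unless $|z|^2\asymp X$. Their $L^1$-norms are thus $O((TX^{-1/2})^j)$, which gives the first bound in \eqref{Ww}. The second follows from the case $j=0$ and the divisor bound.
\end{proof}

Taking $\xi=0$ in \eqref{what}, we see that $\int g(u)e^udu\ll X^{-A}$. Lemma \ref{lem:Selberg} and \eqref{hbound} now give
\begin{equation}\label{Espec}
\E(g)=\sum_jh(r_j)+O(X^\epsilon).
\end{equation}

\subsection{The spectral estimate}

\begin{lem}\label{lem:spec}
Let $T\le X^{1/2}$, $K\ge1$ and $Q=KX/T^2\le X$. Then
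\begin{equation}\label{spec1}
\E(g)=-c_0^{-1}\mathcal B(X)+O\bigl(X^\epsilon M(Q,T)\bigr),\qquad\mathcal B(X)=\sum_jh(r_j)B_j(K).
\end{equation}
Moreover, with $g$ and $K$ held fixed,
\begin{equation}\label{spec2}
\mathcal B(X)\ll\frac{TX^{1/2+\epsilon}}{Q^{1/2}},\qquad\frac1X\int_X^{2X}|\mathcal B(x)|^2dx\ll\frac{TX^{1+\epsilon}}Q.
\end{equation}
\end{lem}
\begin{proof}
We first compute the Bessel transform in \eqref{Kuz}. By \eqref{kernel}, Fourier inversion and the symmetry $y\mapsto1/y$,
\[
\int_\R\mathbf K_{ir}(2\pi\xi)r^2h(r)dr=-8\int_1^\infty g''(2\log y-\log X)J_0\bigl(2\pi|\xi y+\bar\xi y^{-1}|\bigr)\frac{dy}y.
\]
In the coordinates $z=ye^{i\phi}+y^{-1}e^{-i\phi}$, $y>1$, we have $dz=|z^2-4|\,d\phi\,dy/y$. The Euclidean Laplacian of $W$ is $\Delta W=4g''(\ell(z)-\log X)/|z^2-4|$. Integration over $\phi$ shows that the right-hand side above equals
\[
-\pi^{-1}\widehat{\Delta W}(\xi)=4\pi|\xi|^2\widehat W(\xi).
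\]

Now multiply \eqref{Kuz} by $K^{-1}V(|k|^2/K)$ and sum over $k$. The integral $\int r^2h(r)dr$ vanishes, and the continuous spectrum contributes $O(X^\epsilon)$ by \eqref{hbound}. With $V_1(x)=xV(x)$, we obtain from \eqref{Bj} and \eqref{Espec} that
\[
c_0\E(g)+\mathcal B(X)=4\pi c_3\sum_q\frac1{|q|^4}\sum_kS(k,k;q)V_1\Bigl(\frac{|k|^2}K\Bigr)\widehat W\Bigl(\frac kq\Bigr)+O(X^\epsilon).
\]
By \eqref{Weil} and \eqref{Ww}, replacing $W$ by $w$ costs
\[
\ll K\sum_q|q|^{-3+\epsilon}(1+Q/|q|^2)^{-2}\ll X^\epsilon Q^{1/2}T^2X^{-1}\ll X^\epsilon M(Q,T).
\]
We then insert \eqref{what}, in which $y=|k|/\kappa_q$. The main term vanishes unless $|q|^2\asymp Q$, and for such $q$ the functions $V_1(y^2\kappa_q^2/K)U_\pm(y)$ are inert. Theorem \ref{thm:Kl} gives \eqref{spec1}.

By the Cauchy--Schwarz inequality, \eqref{hbound}, \eqref{Weyl} and \eqref{Bj}, we have $\mathcal B(X)\ll T^{2+\epsilon}K^{-1/2}$. This is the first bound in \eqref{spec2}. For the second, note that $\mathcal B(x)$ is a sum of two series $\sum_ja_jx^{\pm ir_j}$ with $a_j\ll T^{-1}(1+r_j/T)^{-A}|B_j(K)|$. Integrating against a smooth majorant in $\log x$, we find that the mean square is
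\[
\ll\sum_{m\ge0}\Bigl(\sum_{m\le r_j<m+1}|a_j|\Bigr)^2\ll\sum_j(1+r_j^2)|a_j|^2\ll T^{3+\epsilon}/K.\qedhere
\]
\end{proof}

\subsection{The arithmetic estimate}

Let $|n|^2\asymp X$ with $X$ large, and let $1\le Q\le X$. By Mellin inversion,
\begin{equation}\label{approx}
\frac1Q\sum_q\varrho_q(n)V\Bigl(\frac{|q|^2}Q\Bigr)=\frac\pi{4\zeta_\kk(2)}\LL(1;n)+R_Q(n),
\end{equation}
where
\begin{equation}\label{RQ}
R_Q(n)=\frac1{2\pi i}\int_{(1/2)}\widetilde V(s)Q^{s-1}\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}\LL(s;n)ds.
\end{equation}
The next lemma adapts \cite[Proposition 3.1]{KanMod} to the Gaussian integers.

\begin{lem}\label{lem:sixth}
We have $\sum_{|n|^2\asymp X}|R_Q(n)|^6\ll X^\epsilon(1+X^2Q^{-3})$.
\end{lem}
\begin{proof}
For $Y>0$ let $r_Y(\chi)$ be the integral \eqref{RQ} with $Y$ in place of $Q$ and $L(s,\chi)$ in place of $\LL(s;n)$. Let $\chi$ run over the characters in \eqref{LSieve2}, with $F\ll X^2$. We claim that for $0<Y\le X$
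\begin{equation}\label{rY}
\sum_\chi|r_Y(\chi)|^6\ll X^\epsilon(1+FY^{-3}).
\end{equation}
Put $Z=X^4$. The convexity bound gives $r_Z(\chi)\ll X^{-1}$, so it suffices to treat $r_Y-r_Z$. Its integrand has no pole at $s=1$. Hence $r_Y(\chi)-r_Z(\chi)=\sum_\fm\chi(\fm)a(N(\fm))$, where
\[
a(x)=\frac1{2\pi i}\int_{(\sigma)}\widetilde V(s)(Y^{s-1}-Z^{s-1})\frac{\zeta_\kk(s)}{\zeta_\kk(2s)}x^{-s}ds
\]
for any $\sigma\ge1/2$. The choices $\sigma=1/2$, $1+\epsilon$ and $2$ give
\[
a(x)\ll X^\epsilon x^{-1}\min\bigl((x/Y)^{1/2},1,Z/x\bigr).
\]
The terms with $N(\fm)>X^6$ are negligible. We apply \eqref{LSieve2} to the cube of each dyadic block $N(\fm)\asymp N\le X^6$. The sixth moment of the block is
\[
\ll X^\epsilon(F+N^3)N^{-3}\min(N/Y,1)^3\ll X^\epsilon(1+FY^{-3}).
\]
This proves \eqref{rY}.

By \eqref{factor},
\[
R_Q(n)=4\sum_{\fa\fb\mid(l)}\frac{\mu(\fa)\chi_D(\fa)}{N(\fa\fb)}\,r_{Q/N(\fa\fb^2)}(\chi_D).
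\]
The sum has $O(X^\epsilon)$ terms, and in each of them $|D|^2\ll X^2N(\fa\fb)^{-2}$.

A given character arises from $O(1)$ values of $n$. Indeed, suppose that $n=a+a^{-1}$ and $n'=b+b^{-1}$ give the same field, with $|a|\asymp|b|\asymp X^{1/2}$. Then $a/b$ is a unit of relative norm one. So $a/b+b/a$ is a bounded Gaussian integer, which leaves $O(1)$ choices for $a/b$.

H\"older's inequality and \eqref{rY} now show that the sum in the lemma is
\[
\ll X^\epsilon\sum_{\fa,\fb}N(\fa\fb)^{-6}\bigl(1+X^2Q^{-3}N(\fa)N(\fb)^4\bigr)\ll X^\epsilon(1+X^2Q^{-3}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:arith}
For $1\le Q\le X$ we have
\begin{align}
\E(g)&\ll X^\epsilon\bigl(M(Q,T)+X^{1+\theta}T^{-1}Q^{-1/2}\bigr),\label{ar1}\\
\E(g)&\ll X^\epsilon\bigl(M(Q,T)+(X/T)^{5/6}(1+X^{1/3}Q^{-1/2})\bigr).\label{ar2}
\end{align}
\end{lem}
\begin{proof}
The total variation of $g$ is $O(1)$. Partial summation in \eqref{KB}, together with \eqref{ell} and \eqref{Ww}, gives
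\[
\E(g)=c_4\sum_nw(n)\LL(1;n)+O(X^\epsilon).
\]
We substitute \eqref{approx}. By Poisson summation and \eqref{rhoKl},
\[
\sum_nw(n)\varrho_q(n)=\frac1{|q|^2}\sum_kS(k,k;q)\widehat w(k/q).
\]
Applying \eqref{what} and Theorem \ref{thm:Kl}, we obtain
\begin{equation}\label{ar3}
\E(g)\ll X^\epsilon M(Q,T)+\sum_n|w(n)R_Q(n)|.
\end{equation}
Here $w(n)\ll1$ and $\sum_n|w(n)|\ll X^{1+\epsilon}/T$. It follows from \eqref{subconv} and \eqref{factor} that $R_Q(n)\ll X^{\theta+\epsilon}Q^{-1/2}$, which proves \eqref{ar1}. H\"older's inequality and Lemma \ref{lem:sixth} prove \eqref{ar2}.
\end{proof}

\section{Proof of Theorems \ref{thm:S}, \ref{thm:PGT} and \ref{thm:moment}}

\subsection{Choice of the parameters}

Write $T=X^\tau$ and $Q=X^\alpha$. The four terms in \eqref{Mdef} have the exponents
\[
m_0=\frac{\alpha+\tau}2,\quad m_1=\frac{3\alpha+2}8,\quad m_2=\frac{4\alpha+\tau+4}{14},\quad m_3=\frac{\alpha+3\tau-1}2.
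\]
Thus $M(Q,T)$ has the exponent $\min(m_0,\max(m_1,m_2,m_3))$.

\begin{lem}\label{lem:large}
Let $0\le x\le1/53$ and
\[
\tau_1(x)=\max\Bigl(\frac{2-6x}5,\frac{7-66x}{17}\Bigr).
\]
If $g$ is admissible and $\tau\ge\tau_1(x)$, then $\E(g)\ll X^{1/2+x+\epsilon}$.
\end{lem}
\begin{proof}
By \eqref{trivial} we may assume that $\tau\le1/2$. Apply \eqref{ar2} with $\alpha=(4-5\tau)/3-2x$. Since $\tau\ge(2-6x)/5$, we have $0<\alpha\le2/3$. So the second term of \eqref{ar2} has the exponent $1/2+x$, and $m_1\le1/2$. The inequality $m_2\le1/2+x$ is equivalent to $\tau\ge(7-66x)/17$. Finally, $m_3=1/6+2\tau/3-x\le1/2$.
\end{proof}

\begin{lem}\label{lem:all}
For every admissible $g$ we have $\E(g)\ll X^{\delta(\theta)-1+\epsilon}$.
\end{lem}
\begin{proof}
Put $\beta=\delta(\theta)-1$, and suppose first that $\theta\le27/106$. Let
\[
\tau_0=\frac14+\frac\theta2,\qquad
\alpha_0=\begin{cases}5/8+\theta/4,&\theta\le1/6,\\4(1+\theta)/7,&\theta\ge1/6.\end{cases}
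\]
In both cases
\begin{equation}\label{balance}
\tau_0+\frac{1-\alpha_0}2=1+\theta-\tau_0-\frac{\alpha_0}2=\beta.
\end{equation}
By \eqref{trivial} we may assume that $\tau\le1-\beta$. If $\tau\le\tau_0$, we apply Lemma \ref{lem:spec} with $\alpha=\alpha_0$. Here $K\ge1$ for large $X$, since $\alpha_0+2/5>1$. If $\tau>\tau_0$, we apply \eqref{ar1} with $\alpha=\alpha_0-2(\tau-\tau_0)\ge0$. In view of \eqref{balance}, it remains to check that $M(Q,T)\ll X^\beta$.

For $\theta\le1/6$ we have $m_0\le(\alpha_0+\tau_0)/2=\beta$. For $1/6\le\theta\le27/106$ we have $\tau\le1/2$, and therefore
\[
m_1\le\frac{3\alpha_0+2}8=\beta,\qquad m_2\le\frac{4\alpha_0+\tau_0+4}{14}=\beta-\frac{6\theta-1}{392}\le\beta,
\]
\[
m_3\le\frac{\alpha_0+2\tau_0-1/2}2=\frac27+\frac{11\theta}{14}<\frac12\le\beta.
\]

At $\theta=27/106$ these parameters are $\tau_0=20/53$, $\alpha_0=38/53$ and $\beta=55/106$. The argument for $\tau\le\tau_0$ did not use \eqref{subconv}. For $\tau\ge20/53=\tau_1(1/53)$ we can use Lemma \ref{lem:large} instead. Hence $\E(g)\ll X^{55/106+\epsilon}$ unconditionally.
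\end{proof}

\subsection{Pointwise bounds}

Fix an even smooth function $\Theta$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\psi(r)=\Theta(r)-\Theta(2r)$.

\begin{lem}\label{lem:decomp}
There are functions $g_T$, indexed by the powers of two and independent of $X$, with the following property. If $T_0\asymp X^{1/5}$ and $T_1\asymp X^{3/4}$ are powers of two, then $g_T$ is admissible of frequency $T$ for $T_0<T\le T_1$, and
\[
E_\Gamma(X)=X\sum_{T_0<T\le T_1}\E(g_T;X)+O(X^{7/5+\epsilon}).
\]
\end{lem}
\begin{proof}
Let $\upsilon$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. Put
\[
G(u)=e^u\upsilon(u)\mathbf 1_{u\le0},\qquad G_1(u)=e^u\bigl(\upsilon(u+1)-\upsilon(u)\bigr).
\]
With $X_m=Xe^{-m}$ we have
\[
\Psi_\Gamma(X)=X\E(G;X)+\sum_{m\ge0,\ X_m\ge e^3}X_m\E(G_1;X_m)+O(1).
\]
Lemma \ref{lem:Selberg} evaluates each $\E(G_1;X_m)$ with an error $O(1)$. Decomposing $\int_0^Xx\,dx$ in the same way, we get
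\begin{equation}\label{EG}
E_\Gamma(X)=X\Bigl(\E(G)-X\int_\R G(u)e^udu\Bigr)+O(X).
\end{equation}

The function $G$ is compactly supported and smooth apart from a jump at $0$. Hence $\widehat G^{(j)}(r)\ll(1+|r|)^{-1-j}$. Let $G_{\le T}$ have the Fourier transform $\widehat G(r)\Theta(r/T)$, and put
\[
g_T=\eta\cdot(G_{\le T}-G_{\le T/2}).
\]
This function has the form \eqref{adm} with $\widehat\gamma(r)=T\widehat G(Tr)\psi(r)$. Since $\eta G=G$, we have
\[
G=\eta G_{\le T_0}+\sum_{T_0<T\le T_1}g_T+\eta\cdot(G-G_{\le T_1}).
\]
The last term is $O((1+T_1|u|)^{-2})$, so it contributes $O(X^{1/4+\epsilon})$ to $\E(G)$ by \eqref{trivial}. For the first term we have $h(r)\ll(1+|r|)^{-1}(1+|r|/T_0)^{-A}$. Also $\int(\eta G_{\le T_0}-G)e^udu\ll T_0^{-A}$ by Parseval's identity. Lemma \ref{lem:Selberg} and \eqref{Weyl} give
\[
\E(\eta G_{\le T_0})=X\int_\R G(u)e^udu+O(T_0^2).
\]
Substituting these estimates in \eqref{EG} completes the proof.
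\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PGT}]
Combine Lemmas \ref{lem:all} and \ref{lem:decomp}, noting that $\delta(\theta)>7/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Let $X^{1/5}\le R\ll X^{1/2}$. Take $g$ of frequency $R$ with $\widehat\gamma(-r)=\psi(r)\mathbf 1_{r>0}$. For $r>0$ we have $h(r)=R^{-1}\psi(r/R)X^{ir}+O(R^{-A}(1+r)^{-A})$. By \eqref{Espec} and Lemma \ref{lem:all},
\[
\sum_j\psi(r_j/R)X^{ir_j}\ll RX^{\delta(\theta)-1+\epsilon}.
\]
For $R\le X^{1/5}$ the same bound follows from \eqref{Weyl}. Summing dyadically, we obtain
\begin{equation}\label{smoothS}
\sum_j\Theta\Bigl(\frac{r_j}{2T}\Bigr)X^{ir_j}\ll TX^{\delta(\theta)-1+\epsilon}.
\end{equation}
Next,
\[
\int_\R\Theta(v)\frac{\sin Tv}{\pi v}e^{irv}dv=\mathbf 1_{|r|\le T}+O\bigl((1+||r|-T|)^{-A}\bigr).
\]
We insert this factor in \eqref{smoothS} and apply that estimate at the points $Xe^v$. This costs a factor $\log 2T$. By \eqref{Weyl}, the resulting sum differs from $S(T,X)$ by $O(T^2)$.
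\end{proof}

\subsection{The twentieth moment}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Let $Y$ be large and $X\in[Y,2Y]$. In Lemma \ref{lem:decomp} we choose $T_0$ and $T_1$ in terms of $Y$ only. It suffices to show that for each $T=Y^\tau$ in the sum
\begin{equation}\label{goal}
\frac1Y\int_Y^{2Y}|\E(g_T;X)|^{20}dX\ll Y^{10+\epsilon}.
\end{equation}
If $\tau\le1/3$, Lemma \ref{lem:spec} with $\alpha=2/3$ gives $\E(g_T;X)\ll Y^{1/2+\epsilon}$. So let $\tau>1/3$. For $x\ge0$ put
\[
\Omega_x=\{X\in[Y,2Y]:\ |\E(g_T;X)|>Y^{1/2+x+\epsilon}\}.
\]
We claim that the measure of this set satisfies
\begin{equation}\label{level}
|\Omega_x|\ll Y^{1-20x}.
\end{equation}
By Lemma \ref{lem:large} and the unconditional case of Lemma \ref{lem:all}, the set is empty unless $x<1/53$ and $\tau<\tau_1(x)$. Assuming both, we choose $\alpha$ such that
\begin{equation}\label{alphacond}
M(Y^\alpha,T)\ll Y^{1/2+x},\qquad\tau-\alpha\le-18x.
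\end{equation}

If $x\le1/228$, take $\alpha=1-\tau$. Then $m_0=1/2$. Since $\tau\le7/17$, we have $\tau-\alpha\le-3/17\le-18x$.

If $1/228\le x\le1/53$, then $\tau\le\tau_1(x)=(2-6x)/5$, and we take $\alpha=(2+84x)/5$. The second condition in \eqref{alphacond} is clear. Moreover,
\[
m_1=\frac25+\frac{63x}{10},\qquad m_2\le\frac{3+33x}7,\qquad m_3\le\frac3{10}+\frac{33x}5,
\]
and all three are at most $1/2+x$ for $x\le1/53$.

In both cases $K=Y^{\alpha+2\tau-1}$ is at least $1$ and does not depend on $X$. By \eqref{spec1} and \eqref{alphacond} we have $|\mathcal B(X)|\gg Y^{1/2+x+\epsilon}$ on $\Omega_x$. Chebyshev's inequality and \eqref{spec2} give
\[
|\Omega_x|\ll Y\cdot Y^{1+\tau-\alpha}\cdot Y^{-1-2x}\le Y^{1-20x}.
\]
This proves \eqref{level}. Summing over the dyadic values of $Y^x$, we obtain \eqref{goal}.
\end{proof}

\begin{rem}
We have shown unconditionally that $\E(g_T)\ll X^{1/2+\epsilon}$ unless $X^{1/3}<T<X^{7/17}$. Only these frequencies stand in the way of the pointwise exponent $3/2$. They can be handled if $L(3/4+it,\chi_D)\ll(1+|t|)^A|D|^\epsilon$. Indeed, moving the contour in \eqref{RQ} then gives $R_Q(n)\ll X^\epsilon Q^{-1/4}$, and we may take $\alpha=2-4\tau$ in \eqref{ar3}.
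\end{rem}

\section{Proof of Theorem \ref{thm:Kl}}

We call a Gaussian prime $p$ \emph{split} if $|p|^2$ is an odd rational prime. For such $p$ and $p\nmid c$, put
\[
f_{p,c}(k)=|p|^{-1}S(c^2k^2,1;p).
\]
This function is real, and $|f_{p,c}|\le2$. The following estimate is of the type studied in \cite{FKM}.

\begin{lem}\label{lem:corr}
Let $f=f_{p,c}$ and $p\nmid h_1h_2$. Then for every $a$, with an absolute implied constant,
\[
\sum_{k\bmod p}f(k)f(k+h_1)f(k+h_2)f(k+h_1+h_2)e[ak/p]\ll|p|.
\]
\end{lem}
\begin{proof}
We use the following facts from \cite[4.1.1, 7.4.1, 11.1]{Katz}. The normalised Kloosterman sheaf of rank two is lisse on $\mathbf G_m$ and pure of weight $0$. Its local monodromy at $0$ is a non-trivial unipotent, its Swan conductor at infinity is $1$, and its geometric monodromy group is $\mathrm{SL}_2$.

Let $\mathcal F$ be its pull-back under $k\mapsto c^2k^2$. The trace function of $\mathcal F$ on $\mathbf G_m$ is $-f$. The sheaf $\mathcal F$ is still ramified at $0$. It is geometrically irreducible, because $\mathrm{SL}_2$ is connected.

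The characteristic is odd, so one of the residues $0,h_1,h_2,h_1+h_2$ occurs only once in this list. Call it $b$, and let $\mathcal F_b$ be the corresponding translate of $\mathcal F$. Let $\mathcal G$ be the tensor product of the other three translates and the Artin--Schreier sheaf of $e[ak/p]$. Then $\mathcal G$ is lisse at $-b$, while $\mathcal F_b$ is irreducible and ramified there. Hence there is no non-zero geometric homomorphism from $\mathcal F_b$ to the dual of $\mathcal G$.

It follows that $H_c^2$ of $\mathcal F_b\otimes\mathcal G$ vanishes on the complement of the singular points. The dimension of $H^1_c$ is bounded by the Euler--Poincar\'e formula. Deligne's theorem \cite[3.3.1]{Del} gives the bound, the omitted points contributing $O(1)$.
\end{proof}

\begin{lem}\label{lem:vdC}
Let $q$ be a square-free product of split primes and $f=\prod_{p\mid q}f_{p,c_p}$. Let $U$ be inert, $T\ge1$, $\lambda\in\C$, $0<\kappa\le|q|$ and $K=\kappa^2$. Then
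\[
\sum_kf(k)U\Bigl(\frac{|k|}\kappa\Bigr)e\Bigl(\pm\frac{T|k|}\kappa\Bigr)e[\lambda k]\ll|q|^\epsilon\bigl(K^{3/4}|q|^{1/4}+K^{5/7}(T|q|)^{1/7}\bigr).
\]
\end{lem}
\begin{proof}
Denote the summand by $F(k)$ and the sum by $\Sigma$. Put $H=(K^2/(T|q|))^{2/7}$. If $H<1$ or $K$ is bounded, the trivial estimate $\Sigma\ll K|q|^\epsilon$ suffices. We may thus assume that $K$ is large and $H\ge1$. Since $|q|\ge\kappa$, we have $H^2\le K^{6/7}$.

Let $F$ be any function supported in a disc of radius $O(\kappa)$ and let $1\le L\le K$. Averaging over the shifts of norm at most $L/4$ and applying the Cauchy--Schwarz inequality gives van der Corput's inequality
\[
\Bigl|\sum_kF(k)\Bigr|^2\ll\frac KL\sum_{|h|^2\le L}\Bigl|\sum_kF(k+h)\overline{F(k)}\Bigr|.
\]
We apply it with $L=H$ and then with $L=H^2$. This yields
\begin{equation}\label{AA}
\frac{|\Sigma|^4}{K^4}\ll\frac{|q|^\epsilon}{H^2}+\frac1{KH^3}\sum_{0<|h_1|^2\le H}\ \sum_{0<|h_2|^2\le H^2}\Bigl|\sum_kf_4(k)\Phi(k)\Bigr|.
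\end{equation}
Here $f_4(k)=f(k)f(k+h_1)f(k+h_2)f(k+h_1+h_2)$. The function $\Phi(z)$ is the product of four translates of $U(|z|/\kappa)$ or its conjugate and of
\[
e\Bigl(\pm\frac T\kappa\bigl(|z+h_1+h_2|-|z+h_1|-|z+h_2|+|z|\bigr)\Bigr).
\]
The linear phase has cancelled. On the support of $\Phi$ we have $|z|\asymp\kappa$, while $|h_1|,|h_2|\le\kappa^{6/7}$. Therefore the derivatives of order $j$ of $\Phi$ are $O((Z/\kappa)^j)$, where $Z=1+TH^{3/2}/K$.

By Poisson summation, the Chinese remainder theorem and Lemma \ref{lem:corr},
\begin{equation}\label{B}
\sum_kf_4(k)\Phi(k)\ll|q|^{-1+\epsilon}|(h_1h_2,q)|\sum_{a\in\Z[i]}|\widehat\Phi(a/q)|.
\end{equation}
The primes dividing $h_1h_2$ have been treated trivially.

Put $\Phi_1=\Phi-K(2\pi Z)^{-2}\Delta\Phi$. This function is bounded and supported in a disc of radius $O(\kappa)$, and $\widehat\Phi_1(\xi)=(1+K|\xi|^2/Z^2)\widehat\Phi(\xi)$. Since $\kappa\le|q|$, Parseval's identity on $\C/q\Z[i]$ gives $\sum_a|\widehat\Phi_1(a/q)|^2\ll|q|^2K$. By the Cauchy--Schwarz inequality,
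\[
\sum_a|\widehat\Phi(a/q)|\ll|q|K^{1/2}\Bigl(\sum_a\Bigl(1+\frac{K|a|^2}{Z^2|q|^2}\Bigr)^{-2}\Bigr)^{1/2}\ll|q|^2Z.
\]
The factor $|(h_1h_2,q)|$ is $O(|q|^\epsilon)$ on average over non-zero $h_1$ and $h_2$. Thus \eqref{AA} and \eqref{B} give
\[
\frac{|\Sigma|^4}{K^4}\ll|q|^\epsilon\Bigl(\frac1{H^2}+\frac{|q|}K+\frac{T|q|H^{3/2}}{K^2}\Bigr).
\]
The first and third terms are equal by our choice of $H$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kl}]
Let $\Sigma_q$ be the inner sum in \eqref{Klbound} and put $K=QT^2/X\asymp\kappa_q^2$. By \eqref{Weil},
\begin{equation}\label{SigmaWeil}
\Sigma_q\ll KQ^{1/2+\epsilon}.
\end{equation}
This gives the bound $X^\epsilon(QT)^{1/2}$ in \eqref{Klbound}. The second bound in \eqref{Mdef} is equivalent to
\begin{equation}\label{second}
\sum_{|q|^2\asymp Q}|\Sigma_q|\ll X^\epsilon Q^{3/2}\bigl(K^{3/4}Q^{1/8}+K^{5/7}T^{1/7}Q^{1/14}+KTX^{-1/2}\bigr).
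\end{equation}
In view of \eqref{SigmaWeil}, we may assume that $T\le X^{1/2}$.

Write $q=q_0q_1$, where $q_1$ is the product of the split primes that divide $q$ exactly once. Then $|q_0|^2$ is a square-full number times a power of two. So there are $O(N^{1/2+\epsilon})$ possible $q_0$ with $|q_0|^2\le N$. In particular, only $O(Q^{1+\epsilon}TX^{-1/2})$ moduli have $|q_0|^2>X/T^2$. By \eqref{SigmaWeil} they give the last term in \eqref{second}.

For the other moduli $\kappa_q\le|q_1|$. By twisted multiplicativity,
\[
S(k,k;q)=S(ck,ck;q_0)\prod_{p\mid q_1}S(c_pk,c_pk;p)
\]
with $c$ and $c_p$ independent of $k$ and $p\nmid c_p$. The first factor is a sum of at most $|q_0|^2$ additive characters of $k$. For the others we use the identity
\[
S(c_pk,c_pk;p)=|p|\bigl(f_{p,c_p}(k)+|p|\mathbf 1_{p\mid k}\bigr).
\]
It shows that the product over $p$ equals
\[
|q_1|\sum_{(d)\mid(q_1)}|d|\,\mathbf 1_{d\mid k}\prod_{p\mid q_1/d}f_{p,c_p}(k).
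\]
We substitute $k=dk'$ and apply Lemma \ref{lem:vdC} with the modulus $q_1/d$ and with $\kappa_q/|d|$ in place of $\kappa$. The factor $|d|$ is absorbed, since both powers of $K$ in that lemma exceed $1/2$. We obtain
\[
\Sigma_q\ll|q_0|\,Q^{1/2+\epsilon}\bigl(K^{3/4}Q^{1/8}+K^{5/7}T^{1/7}Q^{1/14}\bigr).
\]
Finally,
\[
\sum_{|q|^2\asymp Q}|q_0|\ll Q\sum_{|q_0|^2\ll Q}|q_0|^{-1}\ll Q^{1+\epsilon}.
\]
This proves \eqref{second}.
\end{proof}

\end{document}
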